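\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdep}{sdepth}
\DeclareMathOperator{\idep}{idepth}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\df}{\mathfrak{D}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Sb}{\mathbf{s}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\nb}{\mathbf{0}}
\newcommand{\Xb}{\mathbf{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
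\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheorem{construction}[theo]{Construction}

\begin{document}

\title[How hard is it to compute the Stanley depth?]{How hard is it to compute the Stanley depth of a module?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichim, Katth\"an and Moyano-Fern\'andez compute the Stanley depth of a multigraded module $M$ over $\KK[X_1,\dots,X_n]$ by testing which Hilbert decompositions are induced by Stanley decompositions. We find the optimal bound on $|\KK|$, in terms of the size of the summands, above which their test for infinite fields remains valid, and we carry out this test in polynomial time. Over small fields the Stanley depth itself is affected: for every finite field and every $r$, there is a module of Stanley depth zero which has Stanley depth at least $r$ over every proper extension field. We also determine, for all fixed $n$ and $r$, the complexity of deciding whether $\sdep M\ge r$. The problem is polynomial if $r\in\{0,n\}$, or if $n=2$ and $\KK$ is infinite. It is NP-complete in all other cases.
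\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and give $R=\KK[X_1,\dots,X_n]$ its fine $\ZZ^n$-grading. The \emph{Stanley depth} $\sdep M$ of a finitely generated multigraded $R$-module $M$ measures how large the pieces can be when $M$ is cut, as a graded vector space, into free modules over coordinate subalgebras. It originates in Stanley's conjecture that $\depth M\le\sdep M$ \cite{St}, which was disproved in \cite{DGKM}. A survey is given in \cite{H}.

Herzog, Vladoiu and Zheng \cite{HVZ} showed how to compute the Stanley depth of quotients of monomial ideals. The first algorithm for arbitrary modules is due to Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}. It runs through the Hilbert decompositions of $M$, in the sense of \cite{BKU}, and tests whether each of them is induced by a Stanley decomposition.

The test is their main result \cite[Theorem 3.4]{IKM}. It attaches a determinant in generic coefficients to each degree in a finite box $[\nb,\gb]$. Over an infinite field, the decomposition is induced if and only if none of these determinants is zero. We call this the \emph{determinant test}. Over a finite field, the product of all the determinants has to be reduced modulo the field equations, and \cite[Example 3.6]{IKM} shows that the determinant test can fail over $\FF_2$. In this paper we answer three questions which this leaves open.

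\begin{question}\label{Q1}
Over which fields is the determinant test correct?
\end{question}

Theorem \ref{thm:criterion} shows that it is correct whenever $|\KK|\ge\nu$, where $\nu$ is the largest number of degrees of the box met by one summand. The bound is optimal for every finite field. Moreover, the test can be done in polynomial time. The positive part adapts a method from network coding and simultaneous matrix completion \cite{JSC,HKM}. Simultaneous matrix completion is also known to be hard over small fields \cite{HKY}.

A wrong verdict on one decomposition need not affect the maximum over all of them. So one may hope that the finite field case can be ignored when only the Stanley depth is wanted.

\begin{question}\label{Q2}
Is the Stanley depth invariant under extension of the base field?
\end{question}

This holds for quotients of monomial ideals by \cite{HVZ}, and we know of no earlier counterexample for modules. We show that it fails completely. For every finite field $\KK$ and every $r$ there is a module with
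\[
\sdep M=0\qquad\text{and}\qquad \sdep (M\otimes_\KK\LL)\ge r\quad\text{for every field }\LL\supsetneq\KK
\]
(Theorem \ref{thm:collapse}). The difference between the two Stanley depths can also grow linearly with $n$ (Proposition \ref{prop:linear}).

\begin{question}\label{Q3}
What is the complexity of deciding whether $\sdep M\ge r$?
\end{question}

Recently Woodroofe \cite{W} proved that partitionability of simplicial complexes is NP-complete, and hence that computing the Stanley depth is NP-hard. His reduction has one variable for each vertex, so $n$ is unbounded. For fixed $n$ there are only finitely many Stanley--Reisner rings, and the question has to be asked for more general modules. Theorem \ref{thm:complexity} answers it for all fixed $n$ and $r$:
\begin{center}
\begin{tabular}{l|cc}
 & $\KK$ infinite & $\KK$ finite\\ \hline
$r=0$ or $r=n$ & polynomial & polynomial\\
$n=2$, $r=1$ & polynomial & NP-complete\\
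$n\ge3$, $0<r<n$ & NP-complete & NP-complete
\end{tabular}
\end{center}
In addition, deciding whether a given Hilbert decomposition is induced is NP-complete over each finite field. So, unless $\mathrm P=\mathrm{NP}$, the finite field criterion of \cite{IKM} has no efficient replacement.

\medskip
Section \ref{sec:pre} collects definitions and known results, and Section \ref{sec:crit} deals with Question \ref{Q1}. Section \ref{sec:initial} provides the tool behind our constructions: after adding a suitable free module, the Stanley depth depends only on the choices made in the minimal degrees. Questions \ref{Q2} and \ref{Q3} are answered in Sections \ref{sec:field} and \ref{sec:complexity}.

\section{Prerequisites}\label{sec:pre}

All modules are finitely generated and, after a shift, $\NN^n$-graded. We write $\preceq$ for the componentwise order, $\eb_j$ for the unit vectors, and $\KK[Z]=\KK[X_j:j\in Z]$ for $Z\subseteq[n]=\{1,\dots,n\}$. For a field $\LL\supseteq\KK$ we put $M^\LL=M\otimes_\KK\LL$.

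\begin{defi}
A \emph{Stanley space} of dimension $|Z|$ is a free $\KK[Z]$-module $m\KK[Z]\subseteq M$ with $m\neq 0$ homogeneous. A \emph{Stanley decomposition} writes $M$ as a finite direct sum of Stanley spaces $m_i\KK[Z_i]$. A \emph{Hilbert decomposition} is a finite family $(\KK[Z_i],\Sb_i)_{i\in I}$ with $M\cong\bigoplus_i\KK[Z_i](-\Sb_i)$ as graded vector spaces. It is \emph{induced} if there is a Stanley decomposition with the same $Z_i$ and with $\deg m_i=\Sb_i$. The \emph{depth} of a decomposition is $\min_i|Z_i|$, and $\sdep M$ is the largest depth of a Stanley decomposition.
\end{defi}

We say that the $i$-th summand \emph{passes through} $\ab$ if $\ab\succeq\Sb_i$ and $\supp(\ab-\Sb_i)\subseteq Z_i$. The set of all such $i$ is denoted by $\cC(\ab)$.

The module $M$ is \emph{positively $\gb$-determined} if $X_j\colon M_\ab\to M_{\ab+\eb_j}$ is bijective whenever $a_j\ge g_j$. Equivalently, $M$ has generators and relations of degrees in $[\nb,\gb]$ \cite[Proposition 2.5]{Mi}. Put $Z(\ab)=\{j:a_j=g_j\}$. A decomposition of such a module is \emph{$\gb$-determined} if $\Sb_i\preceq\gb$ and $Z(\Sb_i)\subseteq Z_i$ for all $i$.

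\begin{propo}[{\cite[Propositions 2.6 and 3.1, proof of Theorem 3.4]{IKM}}]\label{prop:known}
Let $M$ be positively $\gb$-determined.
\begin{enumerate}
\item Some $\gb$-determined Stanley decomposition has depth $\sdep M$.
\item Let $(\KK[Z_i],\Sb_i)_{i\in I}$ be a $\gb$-determined Hilbert decomposition. Elements $m_i\in M_{\Sb_i}$ give a Stanley decomposition $\bigoplus_i m_i\KK[Z_i]$ if and only if, for each $\ab\in[\nb,\gb]$, the vectors $\Xb^{\ab-\Sb_i}m_i$, $i\in\cC(\ab)$, form a basis of $M_\ab$.
\end{enumerate}
\end{propo}

Let $A_\ab$ be the square matrix of the vectors in (2) when the $m_i$ have indeterminate coefficients. We call a $\gb$-determined Hilbert decomposition \emph{admissible} if $\det A_\ab\neq0$ for all $\ab\in[\nb,\gb]$. This notion does not change under field extension.

The determinant is multilinear in the $m_i$. Hence $\det A_\ab\ne0$ if and only if the condition in (2) can be met in the single degree $\ab$, and then the $m_i$ can be taken from any given spanning sets of the $M_{\Sb_i}$. By Rado's theorem (see \cite[Corollary 5.8]{IKM}), this is equivalent to
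\begin{equation}\label{eq:rado}
|I'|\le\dim_\KK\sum_{i\in I'}\Xb^{\ab-\Sb_i}M_{\Sb_i}\qquad\text{for all }I'\subseteq\cC(\ab).
\end{equation}

We shall use two elementary operations on decompositions.

\emph{Filling.} Consider summands with $\Sb_i\preceq\gb$ and $Z(\Sb_i)\subseteq Z_i$, of which at most $\dim M_\ab$ pass through each $\ab\in[\nb,\gb]$. The \emph{filler} $\KK[Z(\ab)](-\ab)$ passes through no degree of the box other than $\ab$. So adding fillers yields a $\gb$-determined Hilbert decomposition. Linearly independent sets extend to bases. Therefore the result is induced if and only if there are elements $m_i$ for the original summands whose multiples are linearly independent in all degrees of the box. It is admissible if and only if this can be achieved in each degree separately.

\emph{Slicing.} Let $m\KK[Z]$ belong to a $\gb$-determined Stanley decomposition, let $\bb=\deg m$, and let $Z'\subseteq Z$. Then
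\begin{equation}\label{eq:slice}
m\KK[Z]=\bigoplus_{\cb}\Xb^{\cb-\bb}m\,\KK[Z'\cup Z(\cb)],
\end{equation}
where $\cb$ runs over the degrees in $[\bb,\gb]$ with $\supp(\cb-\bb)\subseteq Z\setminus Z'$. Each piece passes through at most $\prod_{j\in Z'}(g_j+1)$ degrees of the box.

\medskip
In algorithmic statements, a module is given by a graded presentation matrix. Degrees are written in unary, so for fixed $n$ the box has polynomial size (but see Remark \ref{rem:binary}). We call $\KK$ \emph{effective} if its elements are encoded so that ranks of matrices can be computed in polynomial time. Finite fields and $\mathbb Q$ are effective. The dimension of the subspace of $M_\ab$ spanned by multiples of some of the generators can be read off from ranks of submatrices of the presentation.

\section{When do the determinants suffice?}\label{sec:crit}

Let $M$ be positively $\gb$-determined, and let $\df=(\KK[Z_i],\Sb_i)_{i\in I}$ be a $\gb$-determined Hilbert decomposition of $M$. Put
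\[
\nu(\df)=\max_{i\in I}\big|\{\ab\in[\nb,\gb]: i\in\cC(\ab)\}\big|=\max_{i\in I}\prod_{j\in Z_i}\big(g_j-(\Sb_i)_j+1\big).
\]

\begin{theo}\label{thm:criterion}\leavevmode
\begin{itemize}
\item[(a)] If $|\KK|\ge\nu(\df)$, then $\df$ is induced if and only if it is admissible.
\item[(b)] For every prime power $q$ there is an admissible decomposition over $\FF_q[X_1,X_2]$ with $\nu(\df)=q+1$ which is not induced.
\item[(c)] Over an effective field, admissibility can be decided in time polynomial in the size of the presentation and in $|[\nb,\gb]|$.
\end{itemize}
\end{theo}

\begin{proof}
(a) An induced decomposition is clearly admissible. For the converse we follow the idea of \cite{JSC,HKM}. For each $\ab$ choose elements $m_i^\ab\in M_{\Sb_i}$, $i\in\cC(\ab)$, which give a basis of $M_\ab$. We make them independent of $\ab$, one index $i$ at a time.

Let $\ab_1,\dots,\ab_k$ be the degrees of the box through which the $i$-th summand passes, so $k\le|\KK|$. Replacing $m_i^{\ab_t}$ by $m$ preserves the basis property if and only if $\lambda_t(m)\ne0$, for a certain nonzero linear form $\lambda_t$ on $M_{\Sb_i}$. Suppose that $\lambda_1,\dots,\lambda_{t-1}$ do not vanish at $m$, while $\lambda_t(m)=0$. Choose $m'$ with $\lambda_t(m')\neq0$. Then $\lambda_t(m'+ym)\neq0$ for all $y\in\KK$, and each earlier form vanishes at $m'+ym$ for just one $y$. Since $t-1<|\KK|$, some $y$ suits all $t$ forms.

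By induction there is an $m$ at which no $\lambda_t$ vanishes, and we replace all the $m_i^{\ab_t}$ by it. When every $i$ has been treated, Proposition \ref{prop:known}(2) applies.

(b) See Example \ref{ex:sharp}.

(c) Fix $\ab$. Consider the pairs $(i,f)$, where $i\in\cC(\ab)$ and $f$ is one of the given generators with $\deg f\preceq\Sb_i$. They carry two matroids: the partition matroid given by $i$, and the linear matroid given by the vectors $\Xb^{\ab-\deg f}f\in M_\ab$. By multilinearity, $\det A_\ab\neq0$ if and only if there is a common independent set of size $|\cC(\ab)|$. Edmonds' matroid intersection algorithm \cite[Chapter 41]{Sch} decides this with polynomially many independence tests.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $\ell_0,\dots,\ell_q$ be the lines of $V=\FF_q^2$, and let $\gb=(q,q)$. Let $U\subseteq V\otimes R$ be generated by $X_1^qV$ and by $X_1^{q-1-k}X_2^k\ell_k$ for $0\le k<q$. Put $M=U/R\,\Xb^\gb\ell_q$. Let $\df$ consist of
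\[
R(-(q,0)),\qquad \KK[X_1](-(q-1-k,k))\quad(0\le k<q),
\]
and fillers. Then $\nu(\df)=q+1$.

The component of $M$ in degree $(q-1-k,k)$ is $\ell_k$, so the generators of the summands $\KK[X_1]$ are determined up to scalars. Let $v\in V$ be the generator of the first summand. The condition in degree $(q,k)$ is $v\notin\ell_k$, for $0\le k\le q$, and the other degrees impose no condition. Each of these conditions can be met, but the lines cover $V$. So $\df$ is admissible and not induced.
\end{ex}

\begin{coro}\label{cor:stable}
Assume $g_1\ge\dots\ge g_n$ and $|\KK|\ge(g_1+1)\cdots(g_r+1)$, and let $\LL\supseteq\KK$ be any field. Then $\sdep M\ge r$ if and only if $\sdep M^\LL\ge r$.
\end{coro}

\begin{proof}
Stanley decompositions of $M$ extend to $M^\LL$. Conversely, take a $\gb$-determined Stanley decomposition of $M^\LL$ of depth at least $r$, and apply \eqref{eq:slice} with $|Z'|=r$ to each space. The resulting Hilbert decomposition is admissible and has $\nu\le|\KK|$. By Theorem \ref{thm:criterion}(a) it is induced over $\KK$.
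\end{proof}

\section{Initial decompositions and free summands}\label{sec:initial}

To control the Stanley depth we have to control all Hilbert decompositions at once. We do this by adding free summands. That these can raise the Stanley depth was observed in \cite{IZ} and used in \cite[Section 5.1]{IKM}. The next lemma shows that they can absorb any small Stanley space.

\begin{lemma}\label{lem:absorb}
There is a constant $\kappa=\kappa(n)$ with the following property. Let $m\KK[Z]$ belong to a Stanley decomposition of $N$, and let $\nb\preceq\ab\preceq\deg m$. Then $N\oplus R(-\ab)^\kappa$ has a Stanley decomposition consisting of the other spaces of the given decomposition and of spaces of dimension at least $n-1$.
\end{lemma}

\begin{proof}
Put $\kappa_0=\kappa_1=0$ and $\kappa_k=1+(k+1)\kappa_{k-1}$. We show by induction that $\kappa_k$ copies suffice if $|Z|\ge n-k$. Surplus copies of $R(-\ab)$ are Stanley spaces themselves, so we may assume that $[n]\setminus Z=\{j_1,\dots,j_k\}$ with $k\ge2$.

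Let $f'$ generate one copy of $R(-\ab)$, and put $f=\Xb^{\cb}f'$ with $\cb=\deg m-\ab$. The monomials of $Rf'$ outside $Rf$ are partitioned by the spaces
\[
X_1^{c_1}\cdots X_{j-1}^{c_{j-1}}X_j^tf'\,\KK[[n]\setminus\{j\}]\qquad(j\in[n],\ 0\le t<c_j),
\]
which have dimension $n-1$. Put $Z_t=Z\cup\{j_1,\dots,j_t\}$, and replace $m\KK[Z]$ and $Rf$ by the $k+1$ spaces
\begin{gather*}
(m+f)\KK[Z\cup\{j_1\}],\qquad f\KK[Z\cup\{j_2\}],\\
X_{j_1}X_{j_2}f\KK[Z_2],\qquad X_{j_t}f\KK[Z_t]\quad(3\le t\le k).
\end{gather*}
Consider a degree $\deg m+\db$ with $\db\in\NN^n$. If $\supp\db\subseteq Z\cup\{j_1\}$, the basis vector $\Xb^\db f$ has been changed by an element of $N$, or the pair $\Xb^\db m,\Xb^\db f$ has been replaced by $\Xb^\db(m+f),\Xb^\db f$. The first case occurs when $d_{j_1}>0$, and then the unchanged vectors span the component of $N$. In all other degrees the basis is unchanged.

So we have a Stanley decomposition of $N\oplus Rf'$. The $k+1$ new spaces have dimension greater than $|Z|$, and their generators have degrees $\succeq\ab$. Apply the induction hypothesis to each of them in turn.
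\end{proof}

\begin{defi}
Let $N$ be generated in degrees which lie in a finite antichain $B\subset\NN^n$. An \emph{initial decomposition} of $N$ is a family of Stanley spaces $m_i\KK[Z_i]$ whose sum is direct and for which the $m_i$ form a basis of $\bigoplus_{\bb\in B}N_\bb$. We let $\idep N$ be the largest value of $\min_i|Z_i|$ over all initial decompositions.
\end{defi}

The spaces need not span $N$. In particular, each $Z_i$ may be replaced by a subset. We say that $m_i$ \emph{uses} the variables $X_j$ with $j\in Z_i$.

\begin{construction}\label{con:hat}
For $N$ and $B$ as above, choose $\gb$ such that $N$ is positively $\gb$-determined and $b_j<g_j$ for all $\bb\in B$ and all $j$. Put
\[
\widehat N=N\oplus\bigoplus_{\ab\in[\nb,\gb]\setminus B}R(-\ab)^{\kappa\dim N_\ab}.
\]
For fixed $n$, a presentation of $\widehat N$ can be computed in polynomial time from one of $N$.
\end{construction}

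\begin{propo}\label{prop:local}
For every $r\le n-1$ and every field $\LL\supseteq\KK$, we have $\sdep\widehat N^\LL\ge r$ if and only if $\idep N^\LL\ge r$.
\end{propo}

\begin{proof}
The construction commutes with field extension, so let $\LL=\KK$. Each added generator lies strictly above an element of the antichain $B$. Hence, for $\bb\in B$, we have $\widehat N_\bb=N_\bb$ and $\widehat N_\ab=0$ for $\ab\prec\bb$. It follows that in any Stanley decomposition of $\widehat N$, the spaces passing through degrees in $B$ form an initial decomposition of $N$.

Conversely, complete an initial decomposition to a Stanley decomposition of $N$ by filling. This needs no filler in the degrees of $B$, and at most $\dim N_\ab$ fillers in any other degree $\ab\in[\nb,\gb]$. Remove the fillers one by one using Lemma \ref{lem:absorb}.
\end{proof}

\section{Does the Stanley depth depend on the field?}\label{sec:field}

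Below, $\KK(-\bb)$ denotes the module $R/(X_1,\dots,X_n)$ placed in degree $\bb$. Such summands add generators to an initial decomposition without adding room for them in higher degrees. They therefore force the generators to use different variables.

\subsection{Two variables}

\begin{construction}\label{con:two}
Let $W_1,\dots,W_p$ be proper subspaces of a finite-dimensional vector space $V$, where $p\ge1$. Put $\bb_i=(p-i,i)$ for $0\le i\le p$. Define a module $N'$ over $\KK[X_1,X_2]$ by
\[
N'_\ab=\bigoplus_{i\ge1,\ \bb_i\preceq\ab}W_i\quad\text{if }a_1<p,\qquad N'_\ab=V\quad\text{if }a_1\ge p.
\]
The variables act by the natural inclusions and by the sum maps to $V$. Put
\[
N=N'\oplus\KK(-\bb_0)\oplus\bigoplus_{i=1}^p\KK(-\bb_i)^{\dim W_i}.
\]
\end{construction}

\begin{propo}\label{prop:two}
For every field $\LL\supseteq\KK$, we have $\sdep\widehat N^\LL\ge1$ if and only if $V^\LL\neq\bigcup_iW_i^\LL$.
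\end{propo}

\begin{proof}
We may take $\LL=\KK$, and we apply Proposition \ref{prop:local}. Suppose that $N$ has an initial decomposition in which each generator uses exactly one variable. For $i\ge1$ there are $2\dim W_i$ generators in degree $\bb_i$, and each variable is used by at most $\dim W_i$ of them. So exactly $\dim W_i$ use $X_1$, and their multiples span $W_i\subset V=N_{(p,i)}$. Of the $\dim V+1$ generators in degree $\bb_0$, at least one uses $X_2$. Its space passes through every $(p,i)$, so its $V$-component lies in no $W_i$.

Conversely, let $v\in V\setminus\bigcup_iW_i$. In degree $\bb_0$, let a basis of $V$ use $X_1$ and let $v+z$ use $X_2$, where $z$ generates $\KK(-\bb_0)$. In degree $\bb_i$, let a basis $(w_k)$ of $W_i$ use $X_1$ and let the elements $w_k+z_k$ use $X_2$, where $(z_k)$ is a basis of $\KK(-\bb_i)^{\dim W_i}$. In degrees with $a_1<p$, spaces starting in different degrees lie in different direct summands. For $a_1\ge p$ they meet only in the degrees $(p,i)$, where they are independent because $v\notin W_i$.
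\end{proof}

\begin{coro}\label{cor:two}
For every finite field $\KK$ there is a module $M$ over $\KK[X_1,X_2]$ with $\sdep M=0$ and $\sdep M^\LL\ge1$ for all $\LL\supsetneq\KK$.
\end{coro}

\begin{proof}
Let the $W_i$ be the lines of $V=\KK^2$. For $\theta\in\LL\setminus\KK$, the vector $(1,\theta)$ lies in none of the $W_i^\LL$.
\end{proof}

\subsection{From zero to an arbitrarily large Stanley depth}

\begin{theo}\label{thm:collapse}
Let $\KK=\FF_q$ and $r\ge1$. There is a module $M$ over a polynomial ring in $O(q^4r^4)$ variables such that $\sdep M=0$ and $\sdep M^\LL\ge r$ for every field $\LL\supsetneq\KK$.
\end{theo}

The difficulty is that Stanley spaces of dimension $r$ leave much room for spaces of dimension one. We overcome it by a counting argument. Over $\FF_q$, at least half of the generators are forced to occupy one of certain special degrees, and there are too few of these.

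\begin{construction}\label{con:collapse}
Put $T=q+1$, and let $\ell_1,\dots,\ell_T$ be the lines of $V=\KK^2$. Put
\[
\mu=2rT^2+1,\qquad c=4r\mu,\qquad J=cr.
\]
We use the $n=\mu J$ variables $X_{i,j}$, $(i,j)\in[\mu]\times[J]$, and we split $[J]$ into $c$ \emph{blocks} of size $r$. A degree $\ab$ is a $\mu\times J$ matrix. Let $h_i(\ab)$ be the sum of its $i$-th row, and let $|\ab|$ be the sum of all its entries. A row is \emph{simple} if it has exactly one nonzero entry and this entry is at most $T$. Choose $\sigma$ so that the number $P$ of tuples in $[T]^{\mu-1}$ with sum $\sigma$ is as large as possible.

Let $B$ be the antichain of all degrees $\bb$ with $|\bb|=\sigma$ in which one row, numbered $i(\bb)$, is zero and all other rows are simple. A \emph{junction of level} $t\in[T]$ is a degree $\ab$ with $|\ab|=\sigma+t$ in which all rows are simple. For $\bb\in B$, $j\in[J]$ and $t\in[T]$, the degree $\bb+t\eb_{i(\bb),j}$ is a junction of level $t$, and we say that $\bb$ is \emph{attached} to it. By the choice of $\sigma$,
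\begin{equation}\label{eq:count}
|B|=\mu PJ^{\mu-1},\qquad\text{and there are at most }T^2PJ^\mu\text{ junctions.}
\end{equation}

For each $\bb\in B$ take a copy $V_\bb=\{v_\bb:v\in V\}$ of $V$ in degree $\bb$. Let $N'$ be the module generated by these spaces, subject to the following relations.
\begin{enumerate}
\item[(i)] $\Xb^{\ab-\bb}v_\bb=\Xb^{\ab-\bb'}v_{\bb'}$ whenever $\bb$ and $\bb'$ are attached to a junction $\ab$ of level $t$, and $v\in\ell_t$.
\item[(ii)] $N'_\ab=0$ whenever the support of some row of $\ab$ meets two blocks.
\end{enumerate}
Finally, put $N=N'\oplus\bigoplus_{\bb\in B}\KK(-\bb)^{c-2}$, so that $\dim N_\bb=c$ for all $\bb\in B$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
We take $M=\widehat N$. By Proposition \ref{prop:local}, it suffices to show that $\idep N=0$ and $\idep N^\LL\ge r$.

\emph{Over $\KK$.} Suppose that there is an initial decomposition in which each generator uses exactly one variable. Fix $\bb\in B$. Each variable is used by at most two of the $c$ generators in degree $\bb$. By (ii), a variable $X_{i,j}$ with $i\neq i(\bb)$ can be used only if $j$ lies in the block containing the support of the $i$-th row of $\bb$. These variables account for at most $2r(\mu-1)<c/2$ generators. So at least $c/2$ generators use a variable $X_{i(\bb),j}$.

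The $V_\bb$-component of such a generator is nonzero, so it spans one of the lines $\ell_t$. Assign to the generator the junction $\bb+t\eb_{i(\bb),j}$. By (i), all generators assigned to one junction have their multiples in a common subspace of dimension at most one there. Hence no junction is assigned twice. But the number of generators that have been assigned a junction is at least
\[
\frac c2\,|B|=\frac{\mu}{2r}\,PJ^\mu>T^2PJ^\mu,
\]
which contradicts \eqref{eq:count}.

\emph{Over $\LL$.} Choose $\theta\in\LL\setminus\KK$, and put $v=(1,\theta)$ and $v'=(1,\theta+1)$. Neither vector lies in any $\ell_t^\LL$. For $\bb\in B$ take the basis
\[
v'_\bb,\quad v_\bb,\quad v_\bb+z_1,\quad\dots,\quad v_\bb+z_{c-2}
\]
of $N^\LL_\bb$, where the $z_k$ form a basis of $\KK(-\bb)^{c-2}$. Let the $k$-th basis element use the $r$ variables $X_{i(\bb),j}$ with $j$ in the $k$-th block. We check linear independence in a degree $\ab\notin B$ through which some of these spaces pass. Relation (ii) does not apply to $\ab$, and each $\bb$ contributes at most one space. The sum map $N'_\ab\to V$ is well defined, so each single vector is nonzero.

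Suppose that two different degrees $\bb,\bb'$ contribute. Each of them is obtained from $\ab$ by setting one row to zero, so $i(\bb)\neq i(\bb')$. Thus every row of $\ab$ is a simple row of $\bb$ or of $\bb'$. Hence $\ab$ is a junction, of level $t$ say, and all contributing degrees are attached to it.

Fix a contributing $\bb$ and put $i=i(\bb)$, so that $h_i(\ab)=t$. Define
\[
\pi\colon\bigoplus_{\db\in B,\ \db\preceq\ab}V_\db\longrightarrow V/\ell_t
\]
to be the natural projection on $V_\db$ if $h_i(\db)<t$, and zero otherwise. We claim that $\pi$ factors through $N'_\ab$. It kills the relations (i) belonging to $\ab$, because these involve only $\ell_t$. Let $\ab'\prec\ab$ be a junction, of level $t'<t$.
\begin{itemize}
\item If $h_i(\ab')<t$, then $h_i(\db)<t$ for all $\db$ attached to $\ab'$.
\item If $h_i(\ab')=t$, then every attached $\db$ has $i(\db)\neq i$, since $h_{i(\db)}(\ab')=t'$. So $h_i(\db)=t$ for all these $\db$.
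\end{itemize}
In both cases $\pi$ kills the relations belonging to $\ab'$, and the claim follows.

Now $h_i(\bb)=0$, while $h_i(\bb')=t$ for every other contributing $\bb'$. So $\pi\otimes\LL$ is nonzero on the vector coming from $\bb$ and zero on all the others. As $\bb$ was arbitrary, the vectors are linearly independent.
\end{proof}

\begin{rema}
In this proof one can take $\gb=(q+2,\dots,q+2)$. By Corollary \ref{cor:stable} with $r=1$, no such example exists for $\gb=(q-1,\dots,q-1)$. So the degrees in the example are optimal up to an additive constant.
\end{rema}

\subsection{A gap which is linear in the number of variables}

\begin{propo}\label{prop:linear}
Let $\KK=\FF_q$, and let $n$ be a multiple of $2q+2$. There is an $R$-module $M$ with $\sdep M^\LL-\sdep M\ge n/(4q+4)$ for all $\LL\supsetneq\KK$.
\end{propo}

\begin{proof}
Put $r=n/2$ and call the variables $X_1,\dots,X_r,Y_1,\dots,Y_r$. Let $\ell_1,\dots,\ell_r$ list each line of $V=\KK^2$ equally often. For monomials $u$ in the $X_k$ and $w$ in the $Y_j$, define the component of $N'$ in the degree of $uw$ to be
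\[
\bigoplus_{X_k\mid u}V\ \text{ if }w=1,\qquad\bigoplus_{Y_j\mid w}\ell_j\ \text{ if }u=1,\qquad V\ \text{ if }\min(\deg u,\deg w)=1,
\]
and zero otherwise. The variables act by inclusions, sum maps and zero maps. Let $N$ be the direct sum of $N'$ and the $n$ modules $\KK(-\eb_i)$, and put $M=\widehat N$.

Over $\LL$, choose $v\in V^\LL$ outside all the $\ell_j^\LL$. In the degree of $X_k$, let a basis of $V$ use all the $X$-variables and let $v+z$ use all the $Y$-variables. In the degree of $Y_j$, let a generator $w_j$ of $\ell_j$ use all the $Y$-variables and let $w_j+z$ use all the $X$-variables. Here $z$ is the added generator of the respective degree. In degrees involving only one group of variables, independence is clear. In the other degrees, two spaces meet only at the $X_kY_j$, where the vectors are $v$ and $w_j$. So $\sdep M^\LL\ge r$.

Over $\KK$, suppose that each generator of an initial decomposition uses $t>2r/3$ variables. No generator uses variables from both groups, since it would then pass through a zero component. Each $X$-variable is used by at most two of the three generators in the degree of $X_k$. So one of them uses $Y$-variables, and we let $v_k\neq0$ be its $V$-component. Similarly, one of the two generators in the degree of $Y_j$ uses $X$-variables.

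There are $r^2/(q+1)$ pairs $(k,j)$ with $v_k\in\ell_j$. For each such pair, the generator chosen at $X_k$ omits $Y_j$, or the one chosen at $Y_j$ omits $X_k$. Hence $2r(r-t)\ge r^2/(q+1)$. Since $2/3\le1-1/(2q+2)$, we obtain $\idep N\le r-r/(2q+2)$ in any case. Now apply Proposition \ref{prop:local}.
\end{proof}

\section{The complexity of computing the Stanley depth}\label{sec:complexity}

\begin{theo}\label{thm:complexity}
Fix an effective field $\KK$ and integers $n\ge1$ and $0\le r\le n$.
\begin{itemize}
\item[(a)] Whether $\sdep M\ge r$ can be decided in polynomial time if $r\in\{0,n\}$, or if $n=2$ and $\KK$ is infinite. In all other cases this problem is NP-complete.
\item[(b)] Whether a given $\gb$-determined Hilbert decomposition is induced can be decided in polynomial time if $\KK$ is infinite. This problem is NP-complete if $\KK$ is finite and $n\ge2$.
\end{itemize}
\end{theo}

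The hardness statements are proved by reductions from graph $k$-colorability, which is NP-complete for every $k\ge3$ \cite{GJ}. The proof of the theorem is completed in Subsection \ref{ssec:proof}.

\subsection{An algorithm for two variables}

\begin{theo}\label{thm:plane}
Let $n=2$, let $M$ be positively $\gb$-determined, and assume $|\KK|>\max(g_1,g_2)$. Then $\sdep M\ge1$ if and only if there is a function $v\colon[(-1,-1),\gb]\to\ZZ$ which vanishes outside $\NN^2$ and satisfies
\begin{equation}\label{eq:diff}
v(\bb)-v(\cb)\le\dim\big(\Xb^{\ab-\bb}M_\bb+\Xb^{\ab-\cb}M_\cb\big)-\dim M_\cb
\end{equation}
for all $\ab\in[\nb,\gb]$, all $\bb=(a_1,k)$ with $-1\le k\le a_2$, and all $\cb=(l,a_2)$ with $-1\le l\le a_1$.
\end{theo}

\begin{proof}
We use \eqref{eq:slice} with $|Z'|=1$ and Theorem \ref{thm:criterion}(a). They show that $\sdep M\ge1$ if and only if there is an admissible decomposition in which each summand meets the box in a horizontal segment ending at $a_1=g_1$ or in a vertical segment ending at $a_2=g_2$. A segment which is of both kinds is counted as one of them.

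Consider a Hilbert decomposition into such segments. Let $v(\ab)$ be the number of vertical summands through $\ab$, so that $h(\ab)=\dim M_\ab-v(\ab)$ is the number of horizontal ones. The subspaces $\Xb^{\ab-\Sb_i}M_{\Sb_i}$ belonging to the vertical summands through $\ab$ form a chain, and the same holds for the horizontal ones. Therefore \eqref{eq:rado} is equivalent to
\[
v(\bb)+h(\cb)\le\dim\big(\Xb^{\ab-\bb}M_\bb+\Xb^{\ab-\cb}M_\cb\big)
\]
for all $\bb$ and $\cb$ as in the statement. The values $k=-1$ and $l=-1$ account for the sets $I'$ without vertical or without horizontal members. This is \eqref{eq:diff}.

It remains to see that every solution $v$ comes from segments. The choices $(\bb,\cb)=(\ab-\eb_2,\ab)$ and $(\bb,\cb)=(\ab,\ab-\eb_1)$ give $v(\ab-\eb_2)\le v(\ab)$ and $h(\ab-\eb_1)\le h(\ab)$. So we can start $v(\ab)-v(\ab-\eb_2)$ vertical segments and $h(\ab)-h(\ab-\eb_1)$ horizontal segments at each $\ab$.
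\end{proof}

The system \eqref{eq:diff} consists of difference constraints with integer right-hand sides. Treat all points outside $\NN^2$ as one vertex, and draw an arc from $\cb$ to $\bb$ for each constraint, with the right-hand side as its length. An integer solution exists if and only if there is no cycle of negative length. The Bellman--Ford algorithm decides this in polynomial time \cite[Chapter 8]{Sch}.

\subsection{Three variables}

We first draw a graph in the plane $H=\{\bb\in\ZZ^3:b_1+b_2+b_3=0\}$. A \emph{line} is a subset of $H$ on which one coordinate is constant. For $\ub\neq\vb$ in $H$, the rays $\ub+\NN\eb_j$ and $\vb+\NN\eb_k$ meet if and only if $j\neq k$ and $\vb-\ub$ is a positive multiple of $\eb_j-\eb_k$. In that case we call $\{(\ub,j),(\vb,k)\}$ a \emph{crossing} of \emph{type} $\{j,k\}$, in which $\ub$ has the \emph{label} $j$ and $\vb$ has the label $k$.

\begin{lemma}\label{lem:draw}
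From a graph $G$ one can compute in polynomial time a finite set $B\subset H$ with polynomially bounded coordinates, a subset $B_0\subseteq B$ of \emph{blockers}, and a set $E$ of crossings between points of $B$, with the following properties.
\begin{enumerate}
\item Each blocker occurs in exactly one member of $E$.
\item The members of $E$ of any given type form a disjoint union of stars on $B$, and the center of a star has the same label in all its crossings.
\end{enumerate}
Call $\tau\colon B\to[3]$ \emph{good} if it gives each blocker the label from (1), and no member of $E$ has the form $\{(\ub,\tau(\ub)),(\vb,\tau(\vb))\}$.
\begin{enumerate}
\setcounter{enumi}{2}
\item A good map exists if and only if $G$ is $3$-colorable.
\item Let $\tau$ be good. Take the ray $\bb+\NN\eb_{\tau(\bb)}$ for each $\bb\notin B_0$, and all three rays for each $\bb\in B_0$. Then rays starting at different points are disjoint.
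\end{enumerate}
\end{lemma}

\begin{proof}
Place the $i$-th vertex of $G$ at $(i,i,-2i)$. For each edge $\ub\vb$ and each color $j\in[3]$, we add a \emph{wire} $\ub=\wb_0,\wb_1,\dots,\wb_5,\wb_6=\vb$. For $j=1$ put
\begin{gather*}
\wb_1=(\alpha,-\alpha-u_3,u_3),\qquad\wb_2=(\alpha,\beta,-\alpha-\beta),\qquad\wb_3=(-\beta-\gamma,\beta,\gamma),\\
\wb_4=(\delta,-\delta-\gamma,\gamma),\qquad\wb_5=(\delta,-\delta-v_3,v_3).
\end{gather*}
For $j=2,3$, permute the coordinates cyclically. Let $\Lambda$ be a large constant multiple of the size of $G$. Choose the integers $\alpha,\beta,\gamma,\delta$ within $\Lambda/4$ of $4\Lambda,-6\Lambda,3\Lambda,\Lambda$, respectively. Then the six steps $\wb_i-\wb_{i-1}$ are positive multiples of
\[
\eb_1-\eb_2,\quad\eb_3-\eb_2,\quad\eb_3-\eb_1,\quad\eb_2-\eb_1,\quad\eb_2-\eb_3,\quad\eb_2-\eb_1.
\]
Put the six corresponding crossings into $E$. Both $\ub$ and $\vb$ have the label $1$ in them. Each inner point has a \emph{back} label, in its crossing with its predecessor, and a different \emph{forward} label, in its crossing with its successor. To exclude the third label, add a blocker at a positive multiple of the direction shown in the table, and put this crossing into $E$ as well.
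\[
\begin{array}{l|ccccc}
&\wb_1&\wb_2&\wb_3&\wb_4&\wb_5\\ \hline
\text{back label}&2&2&1&1&3\\
\text{forward label}&3&3&2&2&2\\
\text{blocker}&\eb_1-\eb_3&\eb_1-\eb_2&\eb_3-\eb_2&\eb_3-\eb_1&\eb_1-\eb_3
\end{array}
\]
The three crossings at an inner point lie on three different lines.

We choose the wires, and then the blockers, one at a time, so that no two points lie on a common line unless the construction prescribes it. The new coordinate values of a wire are
\[
\alpha,\ -\beta-\gamma,\ \delta;\qquad-\alpha-u_3,\ \beta,\ -\delta-\gamma,\ -\delta-v_3;\qquad-\alpha-\beta,\ \gamma
\]
in the first, second and third position. These affine functions are nonconstant, and so are their differences within each position. Thus the parameters have to avoid $O(|B|)$ hyperplanes. Since $|B|$ is linear in the size of $G$, a valid choice exists in the given range, and exhaustive search finds it. Blockers are placed in the same way.

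As a result, a line containing at least two points of $B$ is of one of two kinds. Either it contains exactly two points, and their crossing is in $E$. Or it contains a vertex $\ub$ of $G$ and the neighbors of $\ub$ on its wires of one color. For the color $1$, these neighbors have the form $\ub+t(\eb_1-\eb_2)$ with $t>0$, and the label $1$ is excluded for all of them. This gives (1) and (2). It also gives (4), because a crossing between two such neighbors involves the excluded label.

It remains to prove (3). Let $\tau$ be good, and suppose that $\tau(\ub)=j$. Then the inner points of a wire of color $j$ from $\ub$ to $\vb$ are successively forced to take their forward labels, so $\tau(\vb)\neq j$. Thus $\tau$ colors $G$ properly. Conversely, let a proper coloring be given. On a wire of color $j$, use the forward labels if $\ub$ has the color $j$, and the back labels otherwise. This gives a good map.
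\end{proof}

\begin{propo}\label{prop:three}
Let $n=3$ and $r\in\{1,2\}$. Over every field, deciding whether $\sdep M\ge r$ is NP-hard.
\end{propo}

\begin{proof}
By Proposition \ref{prop:local} and Lemma \ref{lem:draw}, it suffices to construct a module $N$ such that $\idep N\ge r$ if and only if a good map exists. The coefficients in its presentation will be $0$ and $\pm1$.

\emph{The case $r=1$.} Translate $B$ into $\NN^3$, where it is an antichain, and put
\[
N=(\Xb^\bb:\bb\in B)\oplus\bigoplus_{\bb\in B_0}\KK(-\bb)^2.
\]
Then $\dim N_\ab\le1$ for $\ab\notin B$. Consider an initial decomposition in which each generator uses one variable. The three generators at a blocker use three different variables, and rays starting at different points are disjoint. So we obtain a good map.

Conversely, a good map gives an initial decomposition by Lemma \ref{lem:draw}(4). At a blocker $\bb$ we take the generators $\Xb^\bb$, $\Xb^\bb+z_1$ and $\Xb^\bb+z_2$, where $z_1,z_2$ is a basis of $\KK(-\bb)^2$.

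\emph{The case $r=2$.} Move the $i$-th point $\bb$ of $B$ to $-2|B|\,\bb+(i,i,-2i)$, and translate the result into $\NN^3$. We keep the names of the points, and we keep $E$. Now $B$ is an antichain in which no two points agree in any coordinate. Every $\{(\ub,j),(\vb,k)\}\in E$ satisfies $u_j>v_j$ and $v_k>u_k$.

Choose $D$ larger than all coordinates. Define the \emph{degree} of such a member of $E$ to be the point $\db$ with $d_j=u_j$, $d_k=v_k$ and remaining coordinate $D$. Let $N'$ have a generator $f_\bb$ of degree $\bb$ for each $\bb\in B$, and the relation
\[
\Xb^{\db-\ub}f_\ub=\Xb^{\db-\vb}f_\vb
\]
for each member of $E$. To obtain $N$, add a summand $Rz_\bb\cong(R/(X_j,X_k))(-\bb)$ for each blocker $\bb$, where $\{j,k\}$ is the type of its crossing. We say that a two-dimensional Stanley space has the label $j$ if it omits $X_j$. If it starts at $\bb$, it passes through those $\ab\succeq\bb$ with $a_j=b_j$.

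Take an initial decomposition into two-dimensional spaces. At a blocker $\bb$, both $X_jN_\bb$ and $X_kN_\bb$ have dimension one, so the two spaces starting there have the labels $j$ and $k$. In particular, one of them has the label prescribed for $\bb$.

Suppose that $\{(\ub,j),(\vb,k)\}\in E$, and that there are spaces with the label $j$ at $\ub$ and with the label $k$ at $\vb$. Both pass through the degree $\db$ of this member of $E$. Since $X_k$ divides $\Xb^{\db-\ub}$ and $X_j$ divides $\Xb^{\db-\vb}$, the elements $z_\ub$ and $z_\vb$, if present, do not contribute in degree $\db$. So both vectors are multiples of $\Xb^{\db-\ub}f_\ub$, a contradiction. Hence the labels define a good map.

Conversely, let $\tau$ be good. Give $f_\bb$ the label $\tau(\bb)$. At a blocker, give $f_\bb+z_\bb$ the other label in the type of its crossing. The space $N'_\ab$ has a basis indexed by the connected components of a graph, whose vertices are the $\bb\preceq\ab$ and whose edges are the members of $E$ of degree $\preceq\ab$.

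Suppose that spaces with labels $j$ and $k$, starting at different points $\ub$ and $\vb$, pass through $\ab$, and that $\ub$ and $\vb$ lie in one component. Then $a_j=u_j$ and $a_k=v_k$, so $j\neq k$. Since $a_j,a_k<D$, all edges of the graph have type $\{j,k\}$. Thus $\ub$ and $\vb$ belong to one star, and by symmetry we may assume that its center $\cb$ has the label $j$ in it.

The degrees of all edges of this star have $j$-th coordinate $c_j$, so $u_j=a_j\ge c_j$. All leaves have $j$-th coordinate less than $c_j$. Hence $\ub=\cb$ and $\{(\ub,j),(\vb,k)\}\in E$. A blocker $\bb$ occurs in $E$ only with the label $\tau(\bb)$, so $j=\tau(\ub)$ and $k=\tau(\vb)$. This contradicts the choice of $\tau$.

So different starting points give different basis vectors of $N'_\ab$. If both spaces of a blocker $\bb$ pass through $\ab$, their vectors differ by $\Xb^{\ab-\bb}z_\bb$, which is then nonzero. Therefore all the vectors in degree $\ab$ are linearly independent.
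\end{proof}

\subsection{Proof of Theorem \ref{thm:complexity}}\label{ssec:proof}

\emph{Upper bounds.} The case $r=0$ is trivial. We have $\sdep M=n$ if and only if $M$ is free. This holds if and only if, for each $\ab\in[\nb,\gb]$, the number of minimal generators of degree $\preceq\ab$ equals $\dim M_\ab$. The remaining polynomial cases follow from Theorems \ref{thm:plane} and \ref{thm:criterion}.

For membership in NP, note that a $\gb$-determined decomposition has at most $\sum_{\ab\preceq\gb}\dim M_\ab$ summands. Over a finite field, the Stanley decomposition itself is a certificate, by Proposition \ref{prop:known}. Over an infinite field, its Hilbert decomposition is a certificate, by Theorem \ref{thm:criterion}.

\emph{Finite fields and $n=2$.} Let $\KK=\FF_q$, and let $G$ be a graph with vertex set $U$ and at least one edge. Apply Construction \ref{con:two} to $V=(\KK^2)^U$ and the subspaces $\{x:x_u=x_w\}$, one for each edge $uw$. They fail to cover $V$ if and only if $G$ is $q^2$-colorable. So Proposition \ref{prop:two} gives the hardness in (a).

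For (b), take the summands used in the second half of the proof of Proposition \ref{prop:two}, and complete them by fillers to a Hilbert decomposition of $N$. This decomposition does not depend on the vector $v$. By the same proof, it is induced if and only if the subspaces do not cover $V$.

\emph{More variables.} A new variable acting as zero changes neither the Stanley decompositions nor the Hilbert decompositions. This settles (b) for $n>2$.

Passing from $M$ to $M[X]$ raises the Stanley depth by exactly one (cf.\ \cite[Lemma 3.6]{HVZ}). Indeed, every Stanley decomposition of $M$ extends to $M[X]$. Conversely, the part of $X$-degree zero of a Stanley decomposition of $M[X]$ is a Stanley decomposition of $M$, in which each space has lost at most one variable.

By these two operations, every pair $(n,r)$ with $1\le r\le n-2$ is reached from $(3,1)$, and every pair $(n,n-1)$ with $n\ge3$ is reached from $(3,2)$. Proposition \ref{prop:three} completes the proof.\qed

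\begin{rema}\label{rem:binary}
Theorem \ref{thm:complexity}(a) also holds if the degrees are written in binary. Suppose that no generator or relation has $j$-th degree $t+1$. Then $X_j$ maps the layer $a_j=t$ bijectively to the layer $a_j=t+1$, and deleting the latter does not change the Stanley depth. In one direction, restrict a Stanley decomposition to the remaining layers. In the other, duplicate the spaces contained in the layer $a_j=t$. So the degrees occurring in each coordinate may be replaced by consecutive integers.
\end{rema}

We have not determined the largest possible value of $\sdep M^\LL-\sdep M$ for given $n$ and $q$. Proposition \ref{prop:linear} gives its order of growth in $n$ for fixed $q$, and Corollary \ref{cor:two} shows that the extreme value $n-1$ occurs for $n=2$. We do not know whether it occurs for some $n\ge3$. Also, our reductions use modules with components of dimension greater than one. They do not decide whether the Stanley depth of quotients of monomial ideals is NP-hard to compute for some fixed $n$.

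\end{document}
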